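\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FQ}{\mathbb{F}_q}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mint}{\times\!\!\!\!\!\!\int}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\title{A short proof of the exceptional zero formula\\ over function fields}
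\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

If an elliptic curve $E/\QQ$ has split multiplicative reduction at $p$, with
Tate period $q_E$, then its $p$-adic $L$-function vanishes at $s=1$. Mazur,
Tate and Teitelbaum \cite{mtt} predicted that the derivative there is
$\log_p(q_E)/\ord_p(q_E)$ times the algebraic part of $L(E,1)$, and Greenberg
and Stevens \cite{gs} confirmed this. Mazur and Tate \cite{mt} proposed a
multiplicative refinement, which Teitelbaum \cite{te} carried over to positive
characteristic as follows.

Take an elliptic curve $E$ over $\FQ(T)$ which is split multiplicative both at
$\infty$ and at a prime $\fp=(\pi)$ of $\FQ[T]$. Write its Tate period at $\fp$
as $q_E=\pi^m\tilde q$ with $\tilde q$ a unit. The newform of $E$ is a
$\ZZ$-valued harmonic cochain $c_\infty$ on the Bruhat-Tits tree at $\infty$,
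and its sum along the geodesic from $r$ to $s$ is the modular symbol
$[r,s]\cdot c_\infty$. With
$$
q(c_\infty):=\lim_{n\to\infty}\prod_{\substack{a\bmod\pi^n\\ \pi\nmid a}}
a^{[a/\pi^n,\infty]\cdot c_\infty},
$$
Teitelbaum's conjecture is the case $\xi=1$ of the formula
$$
q(c_\infty)^m=\xi\cdot\tilde q^{\,[0,\infty]\cdot c_\infty}.
$$
Hauer and Longhi \cite{hl} proved the formula with $\xi$ a root of unity. They
deduced it from a theorem, valid over every global function field, on an
analogue $I_\psi$ of Darmon's period \cite{da}. P\'al \cite{pa} also proved an
exceptional zero formula over function fields by means of Drinfeld modular
curves and non-archimedean integration. Recently Tan \cite{ta2} derived a
formula of Mazur-Tate-Teitelbaum type from the Iwasawa main conjecture.

\bigskip
We give a short proof of both theorems of Hauer and Longhi (theorems
\ref{darmon} and \ref{main}). It applies to every curve in the isogeny class
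and needs no assumption on class numbers. Like them, we do not determine $\xi$.

The argument in \cite{hl} starts by developing harmonic cochains on a product
of two trees and matching them with newforms. It then turns $I_\psi$ into
integrals with singular integrands, identifies these with values of theta
functions at cusps through a Poisson formula, and concludes with Gekeler's
theorem \cite{gek} that the cuspidal divisor class group is finite. None of
these steps is needed here. We observe that $I_\psi$ is a finite product of
limits of the form
$$
I=\lim_{n\to\infty}\ \mint\frac{t-u^nz}{t-u^{-n}z}\,d\mu(t),
$$
where $z$ lies in Drinfeld's upper half plane, so that all integrands are
continuous and invertible. Applying a single Hecke operator $T_\fl$ under the
limit gives an explicit identity
$$
I^{-\#E(k_\fl)}=\prod_\delta P_\mu(\gamma_\delta),
$$
whose right hand side is a product of ordinary periods of $E$ at $\fp$
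(proposition \ref{key}). Thus a power of $I_\psi$ lies in $q_E^\ZZ$, and it
only remains to compare valuations.

Besides textbook facts, we quote two results: the modularity of $E$ and the
description of its period lattice by Gekeler and Reversat \cite{gr}. Both are
also background material in \cite{hl}, and neither statement involves modular
symbols or cuspidal divisors.

\bigskip
Several ideas are borrowed. Using the uniformisation at $\fp$ instead of the one
at $\infty$, and splitting Teitelbaum's measure into translates of measures
attached to it, is the strategy of \cite{hl}. Closing up a path by the operator
$T_\fl-1-\#k_\fl$ is the classical device of Manin \cite{ma} and Drinfeld
\cite{dr1}; we apply it directly to the limit above. Multiplicative integrals
are taken from \cite{da,lo}, and an adelic treatment of modular symbols can be
found in \cite{ta1}. Lemma \ref{local} is the analogue of
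\cite[Prop.\ 2.7]{da}, and the function $\rho$ in its proof is a multiplicative
form of a cocycle used by Spie{\ss} \cite{sp}.

\section*{Notations}

Throughout, $F$ is a global function field with adele ring $\Ad$. We write $G$
for $\mathrm{GL}_2$, $Z$ for its centre, and
$$
d(y):=\mat{y}{0}{0}{1},\qquad n(x):=\mat{1}{x}{0}{1}.
$$
Matrices act on $\PP^1$ by M\"obius transformations. For a place $v$:
\begin{itemize}
\item $F_v$, $\OO_v$, $k_v$, $\ord_v$, $\pi_v$ are the completion, its
valuation ring, its residue field, its valuation and a uniformiser.
\item $\Ad^v$ is the ring of adeles away from $v$. Both $G(F_v)$ and
$G(\Ad^v)$ are viewed as subgroups of $G(\Ad)$, and $g_v$, $g^v$ are the
components of $g\in G(\Ad)$ in them.
\item A \emph{ball} in $\PP^1(F_v)$ is a set $h\OO_v$ with $h\in G(F_v)$, that
is, a disc in $F_v$ or the complement of one. We identify an oriented edge of
the Bruhat-Tits tree at $v$ with the ball formed by the ends on the side of its
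origin.
\item A \emph{measure} on $\PP^1(F_v)$ is a finitely additive $\ZZ$-valued
function on compact open sets \emph{of total mass zero}. Restricted to balls,
this is the same thing as a $\ZZ$-valued harmonic cochain.
\end{itemize}
We fix a place $\fp$ and an elliptic curve $E/F$ with split multiplicative
reduction at $\fp$.
\begin{itemize}
\item $A\subset F$ is the ring of functions regular away from $\fp$.
\item $\CC_\fp$ is a completed algebraic closure of $F_\fp$, and
$\Omega_\fp=\CC_\fp-F_\fp$.
\item $q_E\in F_\fp^\times$ is the Tate period of $E$, and $m=\ord_\fp(q_E)>0$.
\item $\KK\subseteq\prod_vG(\OO_v)$ consists of the matrices which are upper
triangular modulo the conductor of $E$, and $\KK^\fp$ is its part away from
$\fp$.
\item $a_\fl=\#k_\fl+1-\#E(k_\fl)$ for a place $\fl$ of good reduction.
\end{itemize}

\section{Preliminaries}

\subsection{Multiplicative integrals}

Let $\mu$ be a measure on $\PP^1(F_\fp)$. For $h\in G(F_\fp)$ we put
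$(\mu\circ h)(U):=\mu(hU)$. We write $\mu_n\to\mu$ if, for each compact open
$U$, one has $\mu_n(U)=\mu(U)$ for large $n$. It suffices to check this on
balls.

The multiplicative integral of a continuous $\CC_\fp^\times$-valued function
$\varphi$ is the limit of the Riemann products
$\prod_U\varphi(t_U)^{\mu(U)}$, $t_U\in U$, over finer and finer partitions into
compact open sets. For $z,z'\in\Omega_\fp$ we abbreviate
$$
\br{z,z'}_\mu:=\mint_{\PP^1(F_\fp)}\frac{t-z}{t-z'}\,d\mu(t).
$$

\begin{Lemma}\label{rules}
The following rules hold.
\begin{enumerate}
\item[(i)] $\br{z,z'}_\mu\br{z',z''}_\mu=\br{z,z''}_\mu$ and
$\br{z,z'}_{\mu+\mu'}=\br{z,z'}_\mu\br{z,z'}_{\mu'}$.
\item[(ii)] $\br{hz,hz'}_\mu=\br{z,z'}_{\mu\circ h}$ for $h\in G(F_\fp)$.
\item[(iii)] If $z_n\to z$ in $\Omega_\fp$ and $\mu_n\to\mu$, then
$\br{z_n,z'}_{\mu_n}\to\br{z,z'}_\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
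Part (i) is clear. For (ii), substitute $ht$ for $t$. The function
$\frac{ht-hz}{ht-hz'}$ is a constant multiple of $\frac{t-z}{t-z'}$, and
constants have integral $1$ because the total mass is zero.

For (iii), let $0<\varepsilon<1$ and consider the closed subgroup
$H=\{x:|x-1|\le\varepsilon\}$ of $\CC_\fp^\times$. Choose a finite partition
into compact open sets on which $\frac{t-z}{t-z'}$ is constant modulo $H$. For
large $n$, the measures $\mu_n$ and $\mu$ agree on these sets and
$\frac{t-z_n}{t-z}\in H$ for all $t$. Both integrals are then congruent modulo
$H$ to the same Riemann product.
\end{proof}

If $\mu\circ\gamma=\mu$, then by (i) and (ii) the \emph{period}
$$
P_\mu(\gamma):=\br{\gamma z,z}_\mu
$$
is the same for all $z\in\Omega_\fp$.

\subsection{Automorphic forms}

We use modularity in the following form. It is due to Weil, Jacquet-Langlands,
Grothendieck and Deligne, with Drinfeld's dictionary for part (c); see
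\cite[Sections 4 and 8]{gr}.

\begin{Thm}\label{modular}
There is a non-zero function $f:G(F)\backslash G(\Ad)/\KK Z(\Ad)\to\ZZ$, unique
up to a scalar and called the newform of $E$, with the following properties.
\begin{enumerate}
\item[(a)] $\int_{F\backslash\Ad}f(n(x)g)\,dx=0$ for all $g\in G(\Ad)$.
\item[(b)] For every place $\fl$ of good reduction and all $g\in G(\Ad)$,
$$
a_\fl f(g)=f\left(g\smat{1}{0}{0}{\pi_\fl}_\fl\right)
+\sum_{b\in\OO_\fl/\pi_\fl}f\left(g\smat{\pi_\fl}{b}{0}{1}_\fl\right).
$$
\item[(c)] For every place $v$ of split multiplicative reduction and all
$g\in G(\Ad^v)$, the rule $h\OO_v\mapsto f(gh)$, $h\in G(F_v)$, defines a
measure on $\PP^1(F_v)$.
\end{enumerate}
\end{Thm}

We fix any such $f$. For $g\in G(\Ad^\fp)$ let $\mu_g$ be the measure on
$\PP^1(F_\fp)$ given by
$$
\mu_g(h\OO_\fp):=f(gh).
$$
It depends only on $g\KK^\fp Z(\Ad^\fp)$, and the left invariance of $f$ says
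that
\begin{equation}\label{equiv}
\mu_g\circ\gamma=\mu_{(\gamma^\fp)^{-1}g}\qquad\text{for }\gamma\in G(F).
\end{equation}
In particular $\mu_g$ is invariant under the arithmetic group
$$
\Gamma_g:=\{\gamma\in G(F):\gamma^\fp\in g\KK^\fp g^{-1}\}.
$$
All series of measures below converge because of the next standard fact.

\begin{Lemma}\label{decay}
Let $g\in G(\Ad)$. Then $f(d(y)g)=0$ for all ideles $y$ whose norm is large
enough or small enough.
\end{Lemma}

\begin{proof}
Take an open subgroup $V\subset\Ad$ with $n(V)\subseteq g\KK g^{-1}$. The
function $x\mapsto f(n(x)d(y)g)$ is invariant under $F+yV$, which by
Riemann-Roch is all of $\Ad$ when $y$ has large norm. The function is then
constant, hence zero by (a). The other case follows from
$f(d(y)g)=f(d(y^{-1})wg)$, where $w=\smat{0}{1}{1}{0}\in G(F)$.
\end{proof}

\subsection{Periods and Tate curves}

The link between $f$ and $q_E$ is the analytic construction of the Weil curve.

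\begin{Thm}[Drinfeld \cite{dr2}, Gekeler-Reversat \cite{gr}]\label{lattice}
For $g\in G(\Ad^\fp)$ and $\gamma\in\Gamma_g$, some positive power of
$P_{\mu_g}(\gamma)$ lies in $q_E^\ZZ$.
\end{Thm}

Since \cite{gr} is written in terms of theta functions, we recall what is shown
there and how it translates. Van der Put's map $r$, from invertible holomorphic
functions on $\Omega_\fp$ to harmonic cochains, has kernel $\CC_\fp^\times$
\cite[Section 1]{gr}. After $f$ is replaced by a suitable multiple, which is
harmless, $\mu_g=r(\vartheta)$ for a theta function $\vartheta$ of $\Gamma_g$
\cite[Sections 3 and 5]{gr}. The multipliers $\vartheta(\gamma z)/\vartheta(z)$
belong to a lattice $\Lambda\subset\CC_\fp^\times$ such that
$\CC_\fp^\times/\Lambda$ is isogenous to $E$ \cite[Section 9]{gr}. This means
that $\Lambda$ is commensurable with $q_E^\ZZ$ \cite{tate}.

Now $z\mapsto\br{z,z'}_{\mu_g}$ is the limit, uniformly on affinoids, of its
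Riemann products. These are rational functions of $z$ with divisors
$\sum_U\mu_g(U)(t_U)$, and on such functions $r$ counts, up to a sign
convention, zeros minus poles in each ball. Hence the limit is a constant
multiple of $\vartheta^{\pm1}$, and $P_{\mu_g}(\gamma)\in\Lambda$.

\section{Integration along the axis from $\infty$ to $0$}

In this section we fix $g\in G(\Ad^\fp)$ and put $\mu:=\mu_g$.

\subsection{A Hecke operator}

\begin{Lemma}\label{hecke}
There are a place $\fl$ of good reduction and a set $\Delta\subset G(F)$ of
$\#k_\fl+1$ matrices such that
\begin{enumerate}
\item[(i)] $a_\fl\,\mu=\sum_{\delta\in\Delta}\mu\circ\delta$;
\item[(ii)] every $\delta\in\Delta$ fixes $\infty$, and
$\delta(0)=\gamma_\delta(0)$ for some $\gamma_\delta\in\Gamma_g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The open group $g\KK^\fp g^{-1}$ contains the kernel $\KK(\fm)$ of
$\prod_{v\ne\fp}G(\OO_v)\to G(A/\fm)$ for some ideal $\fm\neq0$ of $A$. By
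Dirichlet's theorem for function fields \cite[Ch.\ 9]{ro}, there are infinitely
many primes $\fl=\lambda A$ with $\lambda\equiv1\bmod\fm$. Choose one of good
reduction with $g_\fl\in G(\OO_\fl)$. As only $g\KK^\fp$ matters, we may assume
$g_\fl=1$. Let $R\subset\fm$ be a set of representatives for $A/\fl$ containing
$0$, and put
$$
\Delta:=\left\{\mat{\lambda}{0}{0}{1}\right\}\cup
\left\{\mat{1}{b}{0}{\lambda}:b\in R\right\}.
$$
For $\delta\in\Delta$ we have $(\delta^\fp)^{-1}\in\delta_\fl^{-1}\KK(\fm)$, so
$(\delta^\fp)^{-1}g\in g\delta_\fl^{-1}\KK^\fp$. Thus
$\mu\circ\delta=\mu_{g\delta_\fl^{-1}}$ by \eqref{equiv}. The matrices
$\lambda\delta^{-1}$ are those of theorem \ref{modular}(b), and (i) follows.

In (ii) only $\delta=\smat{1}{b}{0}{\lambda}$ with $b\ne0$ needs attention.
Here $\lambda A+b\fm=A$, so we can solve $a\lambda-bc=1$ with $a\in A$ and
$c\in\fm$. The matrix $\gamma_\delta=\smat{a}{b}{c}{\lambda}$ has determinant
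$1$ and is congruent to the identity modulo $\fm$. Hence it lies in $\Gamma_g$,
and $\gamma_\delta(0)=b/\lambda=\delta(0)$.
\end{proof}

\subsection{The period of the axis}

Let $u\in F_\fp^\times$ with $|u|<1$. We also write $u$ for the transformation
$t\mapsto ut$ given by $d(u)$. By lemma \ref{decay}, $\mu\circ u^j\to0$ as
$j\to\pm\infty$. Therefore
$$
\tilde\mu:=\sum_{j\in\ZZ}\mu\circ u^j
$$
is a $u$-invariant measure.

\begin{Prop}\label{key}
With the notation of lemma \ref{hecke},
$$
P_{\tilde\mu}(u)^{-\#E(k_\fl)}=\prod_{\delta\in\Delta}P_\mu(\gamma_\delta).
$$
Consequently some positive power of $P_{\tilde\mu}(u)$ lies in $q_E^\ZZ$.
\end{Prop}

\begin{proof}
Put $I:=P_{\tilde\mu}(u)$, choose $z\in\Omega_\fp$ and set $z_j:=u^jz$. A
bracket without subscript refers to $\mu$, and limits are taken for
$n\to+\infty$. By lemma \ref{rules},
\begin{equation}\label{limit}
\br{z_n,z_{-n}}=\prod_{j=-n}^{n-1}\br{z_{j+1},z_j}
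=\prod_{j=-n}^{n-1}\br{uz,z}_{\mu\circ u^j}\longrightarrow I.
\end{equation}
If $h\in G(F_\fp)$ fixes $0$, say $h(t)=at/(ct+1)$, the same lemma gives
\begin{equation}\label{atzero}
\br{hz_n,z_n}=\Bigl\langle\frac{az}{cu^nz+1},z\Bigr\rangle_{\mu\circ u^n}
\longrightarrow1,
\end{equation}
since the first entry tends to $az\in\Omega_\fp$ and the measure tends to $0$.
Likewise, if $h$ fixes $\infty$, say $h(t)=at+b$, then
\begin{equation}\label{atinfty}
\br{hz_{-n},z_{-n}}=\br{az+bu^n,z}_{\mu\circ u^{-n}}\longrightarrow1.
\end{equation}
Each $\delta\in\Delta$ fixes $\infty$ and factors as $\delta=\gamma_\delta h$
with $h(0)=0$. So \eqref{limit}, \eqref{atzero} and \eqref{atinfty} yield
\begin{align*}
\br{\delta z_n,\delta z_{-n}}
&=\br{\gamma_\delta hz_n,hz_n}\,\br{hz_n,z_n}\,\br{z_n,z_{-n}}\,
\br{z_{-n},\delta z_{-n}}\\
&\longrightarrow P_\mu(\gamma_\delta)\cdot1\cdot I\cdot1.
\end{align*}
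On the other hand, lemmas \ref{hecke}(i) and \ref{rules} show that
$$
\br{z_n,z_{-n}}^{a_\fl}=\prod_{\delta\in\Delta}\br{\delta z_n,\delta z_{-n}}.
$$
In the limit, $I^{a_\fl}=I^{\#k_\fl+1}\prod_\delta P_\mu(\gamma_\delta)$, which
is the stated identity. The last assertion follows from theorem \ref{lattice},
because $\#E(k_\fl)\ge1$.
\end{proof}

\section{Teitelbaum's conjecture}

\subsection{Darmon's period}

From now on $E$ is also split multiplicative at a second place $\infty$. Let
$u\in F^\times$ have divisor $h_\fp[\fp]-h_\infty[\infty]$ with
$h_\fp,h_\infty>0$. For $k\in\ZZ$ let $\mu_k$ be the measure $\mu_g$ attached
to $g=d(\pi_\infty^k)\in G(F_\infty)$, and put
$$
\nu:=\sum_{k\in\ZZ}\mu_k.
$$
The series converges by lemma \ref{decay}. As $u$ is a unit away from $\fp$ and
$\infty$, equation \eqref{equiv} gives
\begin{equation}\label{shift}
\mu_k\circ u=\mu_{k+h_\infty}.
\end{equation}
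Hence $\nu$ is $u$-invariant. \emph{Darmon's period} and the \emph{winding
element} are
$$
I_\psi:=P_\nu(u)=\mint_{\PP^1(F_\fp)}\frac{t-uz}{t-z}\,d\nu(t),
\qquad
W_\psi:=\sum_{i=0}^{h_\fp-1}\nu(\pi_\fp^i\OO_\fp).
$$
The matrices $d(\pi_\infty^k)$ represent the edges of the axis joining $0$ and
$\infty$ in the tree at $\infty$. So, for a suitable scaling of $f$, our $\nu$
is the measure $\mu_c\{\infty\to0\}$ of \cite{hl}. If $u$ generates the
$\{\fp,\infty\}$-units modulo constants, then $I_\psi$ and $W_\psi$ are the
quantities treated there, $\psi$ being the diagonal embedding of $F\times F$
in $\mathrm{M}_2(F)$.

\begin{Thm}\label{darmon}
There is a root of unity $\xi\in F_\fp^\times$ with
$I_\psi^m=\xi\cdot q_E^{W_\psi}$. In other words,
$I_\psi=\zeta\cdot q_E^{W_\psi/m}$ for a root of unity $\zeta$.
\end{Thm}

We first remove the auxiliary point $z$ from the integral.

\begin{Lemma}\label{local}
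One has
$$
I_\psi=u^{\nu(\OO_\fp)}\cdot\mint_{\OO_\fp-u\OO_\fp}t\,d\nu(t)\in F_\fp^\times
\qquad\text{and}\qquad\ord_\fp(I_\psi)=W_\psi.
$$
\end{Lemma}

\begin{proof}
Let $\varphi(t)=t-z$ on $\OO_\fp$ and $\varphi(t)=1-z/t$ elsewhere. This is a
continuous function $\PP^1(F_\fp)\to\CC_\fp^\times$, and
$$
\frac{t-uz}{t-z}=\frac{\varphi(t/u)}{\varphi(t)}\cdot\rho(t),
\qquad
\rho(t):=\begin{cases}
u&\text{if }t\in u\OO_\fp,\\
t&\text{if }t\in\OO_\fp-u\OO_\fp,\\
1&\text{if }t\notin\OO_\fp.
\end{cases}
$$
Since $\nu$ is $u$-invariant, the first factor has integral $1$, and
$\nu(u\OO_\fp)=\nu(\OO_\fp)$. This proves the first formula. For the second,
note that $\ord_\fp\circ\rho$ is the sum of the characteristic functions of the
discs $\pi_\fp^i\OO_\fp$ with $1\le i\le h_\fp$, the last of which is
$u\OO_\fp$.
\end{proof}

\begin{proof}[Proof of theorem \ref{darmon}]
By \eqref{shift}, $\nu=\tilde\mu_0+\dots+\tilde\mu_{h_\infty-1}$, so $I_\psi$
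is the product of the corresponding periods $P_{\tilde\mu_k}(u)$. Proposition
\ref{key} therefore gives $I_\psi^N=q_E^M$ for some integers $N>0$ and $M$.
Taking valuations, we find $NW_\psi=Mm$. Hence
$\xi:=I_\psi^mq_E^{-W_\psi}\in F_\fp^\times$ satisfies $\xi^N=1$.
\end{proof}

\subsection{The main result}

We return to the setting of the introduction: $F=\FQ(T)$, $\pi_\infty=1/T$, and
$\fp$ is generated by the irreducible polynomial $\pi$. The cochain $c_\infty$
is $h\OO_\infty\mapsto f(h)$, $h\in G(F_\infty)$. Since
$G(\Ad)=G(F)G(F_\infty)\KK$, every $\ZZ$-valued normalisation of $c_\infty$
arises from a $\ZZ$-valued $f$. The geodesic from $r\in F$ to $\infty$ consists
of the discs $r+\pi_\infty^k\OO_\infty$, so that
\begin{equation}\label{symbol}
[r,\infty]\cdot c_\infty
=\sum_{k\in\ZZ}f\left(\smat{\pi_\infty^k}{r}{0}{1}_\infty\right).
\end{equation}

\begin{Thm}\label{main}
With $\tilde q=q_E/\pi^m$, one has
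$$
q(c_\infty)^m=\xi\cdot\tilde q^{\,[0,\infty]\cdot c_\infty}
$$
for some $\xi\in\mathbb{F}_{q^{\deg\fp}}^\times$.
\end{Thm}

\begin{proof}
We apply the previous subsection with $u=\pi$, so that $h_\fp=1$ and
$h_\infty=\deg\fp$. For $a\in\FQ[T]$ and $n\ge0$, consider
$\beta=\smat{-\pi^n}{a}{0}{1}\in G(F)$. Its part away from $\fp$ and $\infty$
lies in $\KK$. At these two places,
$$
\beta_\fp\OO_\fp=a+\pi^n\OO_\fp
\qquad\text{and}\qquad
\beta_\infty\mat{\pi_\infty^k}{a/\pi^n}{0}{1}=d(-\pi^n\pi_\infty^k).
$$
Multiplying the arguments of $f$ in \eqref{symbol} on the left by $\beta$, we
obtain
$$
[a/\pi^n,\infty]\cdot c_\infty
=\sum_{k\in\ZZ}\mu_{k-nh_\infty}(a+\pi^n\OO_\fp)=\nu(a+\pi^n\OO_\fp).
$$
In particular $W_\psi=\nu(\OO_\fp)=[0,\infty]\cdot c_\infty$. Moreover the
products defining $q(c_\infty)$ are Riemann products for the integral of $t$
over $\OO_\fp^\times$ against $\nu$. Lemma \ref{local} thus reads
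$I_\psi=\pi^{W_\psi}q(c_\infty)$, and theorem \ref{darmon} becomes
$$
\pi^{mW_\psi}q(c_\infty)^m=\xi\cdot\pi^{mW_\psi}\tilde q^{\,W_\psi}.
$$
The roots of unity in $F_\fp$ form the group
$\mathbb{F}_{q^{\deg\fp}}^\times$, so the proof is complete.
\end{proof}

\begin{thebibliography}{MTT}

\bibitem[Da]{da} Darmon, H.: Integration on $\mathcal{H}_p\times\mathcal{H}$
and arithmetic applications, Ann.\ of Math.\ 154 (2001), 589--639.

\bibitem[Dr1]{dr1} Drinfeld, V.G.: Two theorems on modular curves, Funct.\
Anal.\ Appl.\ 7 (1973), 155--156.

\bibitem[Dr2]{dr2} Drinfeld, V.G.: Elliptic modules, Math.\ USSR-Sbornik 23
(1974), 561--592.

\bibitem[Gek]{gek} Gekeler, E.-U.: A note on the finiteness of certain cuspidal
divisor class groups, Israel J.\ Math.\ 118 (2000), 357--368.

\bibitem[GR]{gr} Gekeler, E.-U., Reversat, M.: Jacobians of Drinfeld modular
curves, J.\ reine angew.\ Math.\ 476 (1996), 27--93.

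\bibitem[GS]{gs} Greenberg, R., Stevens, G.: $p$-adic $L$-functions and
$p$-adic periods of modular forms, Invent.\ Math.\ 111 (1993), 407--447.

\bibitem[HL]{hl} Hauer, H., Longhi, I.: Teitelbaum's exceptional zero
conjecture in the function field case, J.\ reine angew.\ Math.\ 591 (2006),
149--175; arXiv:math/0401276.

\bibitem[L]{lo} Longhi, I.: Non-Archimedean integration and elliptic curves
over function fields, J.\ Number Theory 94 (2002), 375--404.

\bibitem[Ma]{ma} Manin, Yu.I.: Parabolic points and zeta functions of modular
curves, Math.\ USSR-Izvestija 6 (1972), 19--64.

\bibitem[MT]{mt} Mazur, B., Tate, J.: Refined conjectures of the ``Birch and
Swinnerton-Dyer type'', Duke Math.\ J.\ 54 (1987), 711--750.

\bibitem[MTT]{mtt} Mazur, B., Tate, J., Teitelbaum, J.: On $p$-adic analogues
of the conjectures of Birch and Swinnerton-Dyer, Invent.\ Math.\ 84 (1986),
1--48.

\bibitem[P]{pa} P\'al, A.: Proof of an exceptional zero conjecture for elliptic
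curves over function fields, Math.\ Z.\ 254 (2006), 461--483.

\bibitem[R]{ro} Rosen, M.: \textit{Number Theory in Function Fields}.
Springer-Verlag, 2002.

\bibitem[Sp]{sp} Spie{\ss}, M.: On special zeros of $p$-adic $L$-functions of
Hilbert modular forms, Invent.\ Math.\ 196 (2014), 69--138.

\bibitem[Ta1]{ta1} Tan, K.-S.: Modular elements over function fields, J.\
Number Theory 45 (1993), 295--311.

\bibitem[Ta2]{ta2} Tan, K.-S.: $p$-adic $L$-functions for elliptic curves over
global function fields, arXiv:2603.10576 (2026).

\bibitem[Tat]{tate} Tate, J.: A review of non-Archimedean elliptic functions,
in: \textit{Elliptic Curves, Modular Forms, and Fermat's Last Theorem},
International Press, 1995, 162--184.

\bibitem[Te]{te} Teitelbaum, J.: Modular symbols for $\FQ(T)$, Duke Math.\ J.\
68 (1992), 271--295.

\end{thebibliography}

\end{document}
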